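# Multiplicative anomaly on odd-dimensional manifolds and orientability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kontsevich and Vishik proved that on a closed manifold of dimension $2m+1$ the zeta-regularized determinant is multiplicative for odd class elliptic operators close to positive definite ones. We drop this condition and find all values of the multiplicative anomaly for operators of even orders with arbitrary spectral cuts.

The anomaly is identically $1$ if and only if the manifold is orientable. In that case the determinant does not depend on the cut, and it extends to a character of the group of all invertible odd class elliptic operators of even orders. In general the values of the anomaly form a cyclic group whose order divides $2^m$, and every divisor occurs. The same group is the monodromy group of the holomorphic determinant.

We also show that the reduced eta-invariant of an even order elliptic differential operator on an orientable odd-dimensional manifold is an integer. It was known to be a half-integer.

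## 1. Introduction

For matrices, and for operators $\mathrm{Id}+K$ with $K$ of trace class, the determinant of a product is the product of the determinants. For an elliptic pseudo-differential operator (PDO) $A$ on a closed manifold $M$ one uses instead the Ray–Singer determinant
$$\det\nolimits_\theta A=\exp\bigl(-\zeta'_{A,\theta}(0)\bigr).$$
It requires a cut $\arg\lambda=\theta$ of the spectral plane, and it may depend on this cut. Its failure to be multiplicative is measured by the *multiplicative anomaly*
$$F(A,B)=\frac{\det_{\theta_3}(AB)}{\det_{\theta_1}A\,\det_{\theta_2}B}.\tag{1.1}$$

After work of Wodzicki and Friedlander (see the account in [KV1]), local formulas for $F$ were found by Kontsevich and Vishik [KV1], [KV2] and by Okikiolu [Ok]; see also [OP]. Kontsevich and Vishik singled out the *odd class* of PDOs, which contains all differential operators. For $\dim M=2m+1$ they proved that $F=1$ for odd class operators of even orders close to positive definite ones [KV1, Theorem 4.1]. Braverman [Br] treated odd orders, up to sign, under the hypotheses of the local formula.

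These results rest on deformations along which the spectral cuts persist, so they do not determine $F$ for a general pair. Away from positive operators the determinant continues to a multi-valued *holomorphic determinant*. Its monodromy was shown in [KV1, §4.5] to consist of roots of unity of order dividing $2^{m^2}$.

This paper gives the global answer. It is expressed through an integer $\nu=\nu(M)$, the least common denominator of the canonical traces of odd class projectors (Section 2). Let $\mu_\nu$ be the group of $\nu$-th roots of unity.

- For odd class operators of positive even orders and arbitrary cuts, the set of values of (1.1) is exactly $\mu_\nu$. Differential operators already give all these values (Theorem 3.1).
- One has $\nu(M)=1$ *if and only if $M$ is orientable*. In dimension $2m+1$ the possible values of $\nu$ are exactly the divisors of $2^m$ (Theorem 2.1).
- On an orientable $M$ the determinant extends to a homomorphism on all invertible odd class elliptic operators of even orders (Theorem 3.2). On a non-orientable $M$, for trivial bundles of large rank, no homomorphism on this group extends even the Fredholm determinant (Proposition 3.1).

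The traces of projectors include the reduced eta-invariants of even order operators. Gilkey [G2] observed that their fractional parts are homotopy invariants and asked whether they can be nonzero. The closest earlier work is that of Savin and Sternin [SS1], [SS2]. They expressed the fractional part of *twice* this invariant as a linking index with the orientation bundle, and they gave a nontrivial example. In our notation their formula implies that $\nu$ divides $2$ for orientable $M$ and divides $2^{m+1}$ in general. It cannot distinguish the values $0$ and $1/2$, and multiplicativity depends on this distinction. We remove the factor $2$ from both bounds, which makes them sharp. We also show that the value $1/2$ occurs on every non-orientable manifold.

The upper bounds follow from a factorization of even symbols in $\mathbb Z_2$-equivariant $K$-theory (Section 4). The lower bounds follow from a computation on $\mathbb{RP}^{2m}\times S^1$ and its localization near an orientation-reversing loop (Section 5). We consider only the odd class in odd dimensions. The problem of [KV1, §7] on the spectral asymmetry of arbitrary PDO-projectors is not treated.

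## 2. Canonical traces of odd class projectors

Throughout, $M$ is closed and connected, of dimension $n=2m+1$. A classical PDO of integer order is of the *odd class* if the homogeneous components of its symbol satisfy
$$\sigma_j(x,-\xi)=(-1)^j\sigma_j(x,\xi)$$
in local coordinates. This class contains differential and smoothing operators. It is closed under products, adjoints and inversion of elliptic operators.

An angle $\theta$ is *principal* for $A$ if, for $\xi\ne0$, the principal symbol has no eigenvalues on the closed ray $e^{i\theta}[0,\infty)$. If $A$ is also invertible and of positive order, then only finitely many of its eigenvalues lie in a narrow sector around this ray. We define $\det_\theta A$ by any cut in this sector which avoids them. The result does not depend on that choice.

We call $A$ *admissible* if it is an invertible odd class elliptic operator of positive even order with a principal angle. An example is $Q=Q_E=\nabla^*\nabla+\mathrm{Id}$, where $\nabla$ is a unitary connection on a bundle $E$.

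We write $\tau$ for the canonical trace $\mathrm{Tr}_{(-1)}$. Its following properties are known ([KV1, §§2, 4], [KV2, §7], [PS], [Br]).

**(T1)** For an odd class $T$ and an admissible $C$, the meromorphic continuation of $\mathrm{Tr}(TC^{-s})$ is regular at $s=0$. Its value $\tau(T)$ there is independent of $C$ and of the cut. The continuation is smooth in parameters on which $T$ and $C$ depend smoothly.

**(T2)** One has $\tau(ST)=\tau(TS)$, also for operators acting between different bundles.

**(T3)** The number $\tau(T)$ is the integral over $M$ of a density. In a chart this density is the finite part of $(2\pi)^{-n}\int\operatorname{tr}\sigma_T(x,\xi)\,d\xi$, where $\sigma_T$ is the complete local symbol, smoothing part included. Thus $\tau(T)$ depends only on the Schwartz kernel near the diagonal. It is the usual trace for smoothing operators, and it vanishes for differential operators.

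**(T4)** If $A_t$ is a smooth family of admissible operators with a common principal angle $\theta$, then
$$\partial_t\log\det\nolimits_\theta A_t=\tau(\dot A_tA_t^{-1}).$$

By a *projector* we mean an idempotent odd class PDO of order zero.

**Lemma 2.1.** *There is a positive integer $\nu=\nu(M)$ such that the numbers $\tau(P)$, for all projectors $P$ in all bundles over $M$, form the group $\nu^{-1}\mathbb Z$. Each of these numbers is attained on a self-adjoint projector in a trivial bundle.*

**Theorem 2.1.**

1. *$\nu(M)=1$ if and only if $M$ is orientable.*
2. *$\nu(M)$ divides $2^m$. If the orientation line bundle is the pull-back of the tautological bundle under a map $M\to\mathbb{RP}^r$, then $\nu(M)$ divides $2^{[(r+1)/2]}$.*
3. *$\nu(\mathbb{RP}^{2m}\times S^1)=2^m$. Every divisor of $2^m$ equals $\nu(M)$ for some $M$ of dimension $2m+1$.*

For example, $\nu=2$ for every non-orientable three-manifold. The theorem is proved in Sections 4 and 5.

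**Corollary 2.1.** *Let $A$ be a self-adjoint odd class elliptic operator of positive even order. Then*
$$\tfrac12\bigl(\eta_A(0)+\dim\operatorname{Ker}A\bigr)\in2^{-m}\mathbb Z .$$
*If $M$ is orientable, this number is an integer.*

**Proof.** Let $P_+$, $P_-$, $\Pi$ be the spectral projectors of $A$ for positive, negative and zero eigenvalues. The operator $C=(A^2+\Pi)^{1/2}$ is admissible, by the parity of the symbols of complex powers [KV1, §4]. Since $AC^{-1}=P_+-P_-$, the operators $P_\pm$ are of the odd class. By (T1), $\eta_A(0)=\tau(P_+)-\tau(P_-)$. By (T3), $\tau(P_+)+\tau(P_-)+\tau(\Pi)=0$. So the number in question is $\tau(P_++\Pi)$, and Theorem 2.1 applies. $\square$

**Proof of Lemma 2.1.** Let $\mathcal A$ be the algebra of scalar odd class PDOs of order at most zero, and let $\overline{\mathcal A}$ be its norm closure on $L_2(M)$. A matrix over $\mathcal A$ which is invertible on $L_2$ is elliptic, and its inverse is again a matrix over $\mathcal A$. Hence the matrix algebras over the Fréchet algebra $\mathcal A$ are closed under holomorphic functional calculus, and $K_0(\mathcal A)=K_0(\overline{\mathcal A})$ [Bl].

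Let $\pi\colon X=S^*M/\{\pm1\}\to M$ be the projectivized cotangent bundle. The principal symbol gives an extension
$$0\to\mathcal K\to\overline{\mathcal A}\to C(X)\to0,\tag{2.1}$$
where $\mathcal K$ is the algebra of compact operators. By (T2), $\tau$ defines a homomorphism $K_0(\mathcal A)\to\mathbb C$. It equals $1$ on the class $e$ of a smoothing projector of rank one. So we have an exact sequence
$$0\to\mathbb Ze\to K_0(\mathcal A)\to K^0(X)\to0,\tag{2.2}$$
and $\tau$ induces a homomorphism $d\colon K^0(X)\to\mathbb C/\mathbb Z$. By (T3), $d$ vanishes on $\pi^*K^0(M)$.

As $n$ is odd, $M$ has a nowhere vanishing covector field, so $\pi$ has a section. The fiber $\mathbb{RP}^{2m}$ has the rational cohomology of a point, so $\pi^*$ is a rational isomorphism. Therefore, as in [KV1, §4.5],
$$K^0(X)=\pi^*K^0(M)\oplus\Theta,\qquad\Theta\text{ finite}.\tag{2.3}$$
The image of $d$ is the finite group $d(\Theta)$. It equals $\nu^{-1}\mathbb Z/\mathbb Z$ for some $\nu$, and so $\tau(K_0(\mathcal A))=\nu^{-1}\mathbb Z$.

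Every bundle is a summand of a trivial one, and $\tau(P)-\tau(P')=\tau(P\oplus(\mathrm{Id}-P'))$. So the traces of projectors fill this group. Finally, $P$ has the same range, and hence the same trace, as the self-adjoint projector $P(P+P^*-\mathrm{Id})^{-1}$. $\square$

Fix an integer $k\ge2$ with $k\Theta=0$. By the proof above, there is $y\in K_0(\mathcal A)$ with trace $1/\nu$ and with image in $\Theta$. By (2.2), $ky$ is a multiple of $e$. Hence $\nu$ divides $k$, and
$$\tau(y)=1/\nu,\qquad ky=(k/\nu)\,e.\tag{2.4}$$

## 3. Multiplicative property for arbitrary spectral cuts

**Theorem 3.1.** *Let $A$, $B$ and $AB$ be admissible, with any principal angles $\theta_1,\theta_2,\theta_3$. Then $F(A,B)\in\mu_\nu$. Every element of $\mu_\nu$ equals $F(A,A)$ for some elliptic differential operator $A$ in a trivial bundle, with $\theta_1=\theta_2=\theta_3=\pi$.*

Let $G(E)$ be the group of invertible odd class elliptic operators in $E$ of even orders (positive, zero or negative). Let $G^0(E)$ be its subgroup of operators of order zero. For a piecewise smooth path $A_t$, $0\le t\le1$, of invertible odd class elliptic operators of any fixed order, set
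$$\Lambda(A_\bullet)=\int_0^1\tau(\dot A_tA_t^{-1})\,dt .$$

**Theorem 3.2.** *There is a homomorphism $\operatorname{Det}\colon G(E)\to\mathbb C^\times/\mu_\nu$ such that, modulo $\mu_\nu$:*

(a) *$\operatorname{Det}A=\det_\theta A$ for every admissible $A$ and every principal angle $\theta$;*

(b) *$\operatorname{Det}A_1/\operatorname{Det}A_0=\exp\Lambda(A_\bullet)$ for every path in $G(E)$;*

(c) *$\operatorname{Det}(\mathrm{Id}+K)$ is the Fredholm determinant if $K$ is smoothing and $\mathrm{Id}+K$ is invertible.*

The proofs of these two theorems use Lemma 2.1 but not Theorem 2.1. Together with Theorem 2.1 they have the following consequences.

**Corollary 3.1.** *Let $M$ be orientable. Then the determinant of an admissible operator is independent of the cut. If admissible operators satisfy $A_1\cdots A_p=B_1\cdots B_q$, then*
$$\det A_1\cdots\det A_p=\det B_1\cdots\det B_q .$$

**Corollary 3.2.** *The monodromy group of the holomorphic determinant of [KV1, §4.5] is contained in $\mu_\nu$, for operators of any integer order. It equals $\mu_\nu$ for trivial bundles of large rank. In particular, this determinant is single-valued on every connected component, for all bundles, if and only if $M$ is orientable.*

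Now let $A$ be an invertible odd class elliptic operator of positive order with a principal angle $\theta$. If the order is odd, then $\theta+\pi$ is also principal, so $A^2$ is admissible. For orientable $M$, put $\delta(A)=\det(A^2)$ if the order is odd and $\delta(A)=(\det A)^2$ if it is even. This is the square of the symmetrized determinant of [Br].

**Corollary 3.3.** *Let $M$ be orientable. Then $\delta(AB)=\delta(A)\delta(B)$ whenever the three terms are defined.*

On a non-orientable manifold no other regularization removes the anomaly.

**Proposition 3.1.** *Let $M$ be non-orientable and let $E$ be trivial of sufficiently large rank. Then no homomorphism $G^0(E)\to\mathbb C^\times$, continuous or not, extends the Fredholm determinant of invertible operators $\mathrm{Id}+K$ with smoothing $K$.*

**Remark 3.1.** Thus the determinant Lie group of [KV1, §6], restricted to odd class symbols of even orders, is a trivial central extension for all $E$ exactly when $M$ is orientable.

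**Remark 3.2.** The construction of a determinant by integrating a trace along paths, modulo the traces of projectors, is due to de la Harpe and Skandalis [HS]. For odd class operators see [KV1, §6.3] and [NO]. The next lemma is the standard part of this construction.

**Lemma 3.1.** *The functional $\Lambda$ is additive under pointwise products of paths. It is invariant under conjugation and under homotopies with fixed ends. Its values on loops lie in $2\pi i\nu^{-1}\mathbb Z$. For trivial bundles of large rank all these values are attained.*

**Proof.** Additivity and conjugation invariance follow from (T2). For $\omega=dA\cdot A^{-1}$ we have $d\omega=\omega\wedge\omega$, and $\tau(\omega\wedge\omega)=0$ by (T2). This gives homotopy invariance.

Given a loop, multiply it by $A_0^{-1}$ and add the identity operator of a complementary bundle. We obtain a loop in $GL_N(\mathcal A)$ with the same $\Lambda$. By Bott periodicity [Bl], after increasing $N$ this loop is homotopic in $GL_N(\overline{\mathcal A})$ to
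$$\exp(2\pi itP)\exp(-2\pi itP'),$$
where $P$, $P'$ are projectors. Since $\mathcal A$ is dense and closed under inversion, piecewise linear approximation gives a piecewise smooth homotopy in $GL_N(\mathcal A)$. On the last loop $\Lambda=2\pi i(\tau(P)-\tau(P'))$. It remains to apply Lemma 2.1. $\square$

**Proof of Theorem 3.2.** 1. Let $H^0$ consist of those $A\in G^0(E)$ for which, for some bundle $E'$, there is a path in $G^0(E\oplus E')$ from $\mathrm{Id}$ to $A\oplus\mathrm{Id}$. Let $\Delta(A)$ be $\exp\Lambda$ of such a path. Two choices can be compared in the sum of the two auxiliary bundles. So by Lemma 3.1, $\Delta\colon H^0\to\mathbb C^\times/\mu_\nu$ is a well-defined homomorphism.

If $C\in G(E)$ has order $2j$, we can conjugate a path by $C\oplus Q_{E'}^j$. Hence $H^0$ is normal in $G(E)$, and $\Delta$ is conjugation invariant.

For $A,B\in G^0(E)$, the operator $ABA^{-1}B^{-1}\oplus\mathrm{Id}\oplus\mathrm{Id}$ is the commutator of $A\oplus A^{-1}\oplus\mathrm{Id}$ and $B\oplus\mathrm{Id}\oplus B^{-1}$. Both of these are joined to $\mathrm{Id}$ by the usual rotation paths. So $ABA^{-1}B^{-1}\in H^0$, and by additivity of $\Lambda$,
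$$\Delta(ABA^{-1}B^{-1})=1.\tag{3.1}$$

2. The operators $AQ^j$ with $A\in H^0$, $j\in\mathbb Z$, form a subgroup $H$. By conjugation invariance of $\Delta$, the formula
$$\operatorname{Det}(AQ^j)=\Delta(A)\,(\det\nolimits_\pi Q)^j$$
defines a homomorphism on $H$.

3. Let $A$ be admissible of order $2j$, with a principal angle $\theta$. Set $c=-e^{i\theta}$ and
$$A_z=(1-z)\,cQ^j+zA .$$
The principal symbol of $Q$ is scalar. The complement of the ray $e^{i\theta}[0,\infty)$ is star-shaped with respect to each point of the opposite open ray. So $\theta$ is principal for $A_z$ when $z\in[0,1]$, and hence when $z$ lies in a connected complex neighborhood of $[0,1]$.

The Fredholm family $A_zQ^{-j}$ is holomorphic there and invertible at $z=0$. So it is invertible outside a discrete set. Join $0$ to $1$ by a path $\gamma$ avoiding this set. By (T4),
$$\det\nolimits_\theta A=\det\nolimits_\theta(cQ^j)\,\exp\Lambda(A_\gamma).$$
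Since $\zeta_Q(0)=\tau(\mathrm{Id})=0$, we have $\det_\theta(cQ^j)=(\det_\pi Q)^j$. The path $A_\gamma Q^{-j}$ joins $c\,\mathrm{Id}$ to $AQ^{-j}$. A path of scalars from $\mathrm{Id}$ to $c\,\mathrm{Id}$ has $\Lambda=0$. Thus $A\in H$ and (a) holds.

4. For $C\in G(E)$, the operator $CQC^{-1}$ is admissible and has the same zeta-function as $Q$. By step 3 it lies in $H$, and $\operatorname{Det}(CQC^{-1})=\operatorname{Det}Q$. So $H$ and the kernel $H_1$ of $\operatorname{Det}$ are normal in $G(E)$, and $H_1$ contains $CQC^{-1}Q^{-1}$.

The group $G(E)$ is generated by $Q$ and $G^0(E)$. In view of (3.1), $G(E)/H_1$ is abelian. As $\mathbb C^\times/\mu_\nu$ is divisible, $\operatorname{Det}$ extends from $H/H_1$ to $G(E)/H_1$.

Property (b) follows by applying the definition of $\Delta$ to the path $A_tA_0^{-1}$. For (c), apply (b) and (T3) to $\mathrm{Id}+zK$, where $z$ runs from $0$ to $1$ in $\mathbb C$ and avoids the discrete set on which this operator is not invertible. $\square$

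**Proof of Theorem 3.1.** The inclusion $F(A,B)\in\mu_\nu$ follows from Theorem 3.2(a).

Conversely, let $P$ be a self-adjoint projector in a trivial bundle, with principal symbol $p$. The operator
$$Q_P=PQP+(\mathrm{Id}-P)Q(\mathrm{Id}-P)$$
is positive definite, commutes with $P$, and has principal symbol $|\xi|^2$. For $j\ge1$ put $A=e^{2\pi iP/3}Q_P^j$. With the cut $\theta=\pi$, the eigenvalues of $A$ on the range of $P$ have argument $2\pi/3$, and those of $A^2$ have argument $-2\pi/3$. By (T1),
$$\log\det\nolimits_\pi A=j\log\det\nolimits_\pi Q_P+\tfrac{2\pi i}3\tau(P),$$
$$\log\det\nolimits_\pi A^2=2j\log\det\nolimits_\pi Q_P-\tfrac{2\pi i}3\tau(P).$$
Hence $F(A,A)=\exp(-2\pi i\tau(P))$. By Lemma 2.1 this can be any element of $\mu_\nu$.

Consider the functions $h(x,\xi)/|\xi|^{2j}$, where $j\ge1$ and $h$ is a homogeneous polynomial in $\xi$ of degree $2j$. They are dense in $C(X)$ by the Stone–Weierstrass theorem. So for some $j$ there is a differential operator $A'$ of order $2j$ whose principal symbol on $S^*M$ is as close as we wish to $e^{2\pi ip/3}$. After adding a constant we may assume that $A'$ is invertible.

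Put $A_z=(1-z)A+zA'$. For $z$ near $[0,1]$ the angle $\pi$ is principal for both $A_z$ and $A_z^2$. As in step 3 above, choose a path from $0$ to $1$ on which $A_z$ is invertible. By (T4) and (T2), $F(A_z,A_z)$ is constant along it. Thus $F(A',A')=F(A,A)$. $\square$

**Proofs of the corollaries.** Corollary 3.1 is Theorem 3.2(a) with $\nu=1$.

The holomorphic determinant $f$ is defined locally, up to a constant factor, by $|f(A)|^2=\det(A^*A)$. By (T1), $\tau(T^*)=\overline{\tau(T)}$. So (T4) gives $d\log f=\tau(dA\cdot A^{-1})$. The monodromy along a loop is therefore $\exp\Lambda$, and Corollary 3.2 follows from Lemma 3.1.

For Corollary 3.3, note that $\delta(A)=\operatorname{Det}(A^2)$ for either parity. Conjugation by an invertible odd class elliptic operator preserves admissibility and the zeta-function. If both orders are even, the claim is Corollary 3.1. If only $A$, only $B$, or both have odd order, apply $\operatorname{Det}$ respectively to
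$$(AB)^2=(ABA^{-1})\,A^2B,\qquad(AB)^2=A\,(BAB^{-1})\,B^2,\qquad(AB)(BA)=(AB^2A^{-1})\,A^2 .$$
In the last case $BA$ is conjugate to the admissible operator $AB$. $\square$

**Proof of Proposition 3.1.** Write the class $y$ of (2.4) as $[P]-[P']$. Let $\Pi$ be a smoothing projector of rank $k/\nu$. By (2.4) there is a projector $R$ such that
$$P^{\oplus k}\oplus R\quad\text{and}\quad P'^{\oplus k}\oplus\Pi\oplus R,$$
completed by zeros, are conjugate in $GL_N(\mathcal A)$ for all large $N$.

Suppose that $\chi$ is a homomorphism as in the statement. Put $\chi[S]=\chi(\exp(2\pi iS/k))$ for a projector $S$. This function is conjugation invariant and multiplicative under direct sums, and $\chi[S]^k=1$. Applying it to the two projectors above gives $\chi[\Pi]=1$. But $\chi[\Pi]$ is a Fredholm determinant, equal to $e^{2\pi i/\nu}$. This contradicts $\nu>1$. $\square$

## 4. Even symbols on vector bundles of odd rank. Upper bounds

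We use complex $K$-theory with compact supports. For a real vector bundle $V$, let $V_-$ and $V_+$ denote its total space with $\mathbb Z_2$ acting by $-1$ and trivially. For a real line bundle $L$ over a compact base, let $\kappa_L\in K^0(L)$ be the class of the complex $\mathbb C\to L\otimes\mathbb C$ given over a point $t\in L$ by multiplication by $t$.

**Proposition 4.1.** *Let $V$ be a real vector bundle of odd rank over a finite complex, and let $L=\det V$. If $q\kappa_L=0$ for an integer $q$, then $q$ annihilates the image of the forgetful homomorphism*
$$\varphi\colon K^0_{\mathbb Z_2}(V_-)\to K^0(V).$$
*In particular, $\varphi=0$ if $V$ is orientable.*

Let $B_k$ be the circle with a two-cell attached by a map of degree $k$, where $k$ is as in (2.4). Let $B$ be $B_k$ with one point of the circle removed, so that $K^0(B)=\mathbb Z/k$. Tensoring (2.1) with $C_0(B)$ gives a boundary map
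$$\operatorname{ind}\colon K^1(X\times B)\to K^0(B)=\mathbb Z/k .$$

**Proposition 4.2.** *The image of $\operatorname{ind}$ has order $\nu(M)$.*

**Remark 4.1.** Proposition 4.2 is a form of the reduction of eta-invariants to indices of families over a Moore space, due to Savin, Schulze and Sternin [SSS]. The groups $K_{\mathbb Z_2}(V_-)$ were described through Clifford algebras by Karoubi [Ka]. The argument of [SS2] uses the action of $\xi\mapsto-\xi$ on ordinary $K$-groups. An even symbol has an equivariant class, which carries more information than an invariant one, and this is what gains the factor $2$.

The proof of Proposition 4.1 is based on two lemmas. Let $\varepsilon$ be the sign representation of $\mathbb Z_2$, and let $L_{\mathbb C}=L\otimes\mathbb C$. Regarded as a map $\mathbb C\to L_{\mathbb C}\otimes\varepsilon$, multiplication by $t$ is equivariant. It defines a lift $\tilde\kappa_L\in K^0_{\mathbb Z_2}(L_-)$ of $\kappa_L$.

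**Lemma 4.1.** *Let $L$ be pulled back to a locally compact space $Z$ with the trivial action. Then each element of $K^0_{\mathbb Z_2}(L_-|_Z)$ has the form $a\tilde\kappa_L$ with $a\in K^0(Z)$.*

**Proof.** The pair of the disk and sphere bundles gives an exact sequence
$$\cdots\to K^i_{\mathbb Z_2}(L_-|_Z)\to K^i_{\mathbb Z_2}(Z)\to K^i_{\mathbb Z_2}(S(L)|_Z)\to\cdots$$
The middle group is $K^i(Z)\oplus\varepsilon K^i(Z)$. The action on $S(L)|_Z$ is free with quotient $Z$. So the last group is $K^i(Z)$, and the map to it is
$$a+\varepsilon b\mapsto a+L_{\mathbb C}\,b .$$
This map is onto for every $i$. Since $L_{\mathbb C}^2=1$, its kernel is $(1-\varepsilon L_{\mathbb C})K^i(Z)$. Hence restriction to the zero section identifies $K^0_{\mathbb Z_2}(L_-|_Z)$ with this kernel for $i=0$. It sends $a\tilde\kappa_L$ to $a(1-\varepsilon L_{\mathbb C})$. $\square$

**Lemma 4.2.** *Let $W$ be an oriented Euclidean bundle of even rank $2s$. Then the Thom class of $W\otimes\mathbb C=W\oplus W$ lifts to a class $u\in K^0_{\mathbb Z_2}(W_+\oplus W_-)$.*

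**Proof.** On the exterior algebra of $W\otimes\mathbb C$ set
$$c(v)=v\wedge-\iota_v,\qquad c'(w)=i\,(w\wedge+\iota_w).$$
These are two mutually anticommuting Clifford actions. The Thom class is given over $(v,w)$ by the map $c(v)+c'(w)$ from even forms to odd forms.

For an oriented orthonormal frame $e_1,\dots,e_{2s}$ put
$$\Gamma=i^s\,c'(e_1)\cdots c'(e_{2s}).$$
This is a globally defined involution which preserves the parity of forms. It commutes with $c(v)$ and anticommutes with $c'(w)$. Thus
$$\Gamma\bigl(c(v)+c'(w)\bigr)\Gamma^{-1}=c(v)+c'(-w),$$
so $\Gamma$ makes the complex equivariant. $\square$

**Proof of Proposition 4.1.** Choose $V'$ such that $V\oplus V'$ is trivial of even rank $2l$. Then $V'$ has odd rank and $\det V'\cong L$. So $W=V'\oplus L$ is orientable of even rank.

Let $x\in K^0_{\mathbb Z_2}(V_-)$, and let $u$ be the class of Lemma 4.2. The product $xu$ is an equivariant class on
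$$V_-\oplus W_-\oplus W_+\cong\mathbb C^l_-\times(L_-\oplus W_+).$$
By equivariant Bott periodicity [A2], $xu=\beta x'$. Here $\beta$ is the Bott class of the representation $\mathbb C^l_-$, and $x'\in K^0_{\mathbb Z_2}(L_-\oplus W_+)$. Lemma 4.1 with $Z=W_+$ gives $x'=a\tilde\kappa_L$. Forgetting the action, we get
$$\varphi(x)\,\varphi(u)=\varphi(\beta)\,a\,\kappa_L .$$
The right side is annihilated by $q$. Multiplication by $\varphi(u)$ is the Thom isomorphism, so $q\varphi(x)=0$.

If $L$ is trivial, then $\kappa_L$ is pulled back from $K^0(\mathbb R)=0$, and we can take $q=1$. $\square$

**Proof of Proposition 4.2.** The space $B$ is the union of an open cell $\mathbb R^2$ and a closed line $\mathbb R$. For a $C^*$-algebra $\mathcal D$ this gives a natural exact sequence
$$K_0(\mathcal D)\xrightarrow{\ k\ }K_0(\mathcal D)\to K_0(\mathcal D\otimes C_0(B)).$$
For $\mathcal D=\mathcal K$ the last arrow is the projection $\mathbb Z\to\mathbb Z/k$.

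The image of $\operatorname{ind}$ is the kernel of the map
$$K_0(\mathcal K\otimes C_0(B))\to K_0(\overline{\mathcal A}\otimes C_0(B)).$$
So it consists of the residues of those integers $j$ for which $je\in kK_0(\mathcal A)$. Applying $\tau$ shows that such a $j$ is a multiple of $k/\nu$. By (2.4), $j=k/\nu$ has this property. $\square$

**Proof of Theorem 2.1, upper bounds.** Let $L=\det T^*M$, and suppose that $q\kappa_L=0$.

An element of $K^1(X\times B)$ is given by a map $g\colon S^*M\times B_k\to GL_N(\mathbb C)$ which is even in $\xi$ and equals $1$ over the removed point. Its image under $\operatorname{ind}$ is, up to the sign convention, the index of a family of elliptic operators with symbol $g$. By [AS], this index is the image of the symbol class $[g]\in K^0(T^*M\times B_k)$ under a homomorphism.

Since $g$ is even, $[g]$ lies in the image of $\varphi$. Proposition 4.1 over $M\times B_k$ gives $q[g]=0$. Hence $\nu$ divides $q$, by Proposition 4.2. In particular, $\nu=1$ for orientable $M$.

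The Thom space of the tautological line bundle over $\mathbb{RP}^r$ is $\mathbb{RP}^{r+1}$. The group $\widetilde K^0(\mathbb{RP}^{r+1})$ is cyclic of order $2^{[(r+1)/2]}$ [A1]. So if $L$ is induced from $\mathbb{RP}^r$, we can take $q=2^{[(r+1)/2]}$.

It remains to show that $r=2m$ is always possible. The bundle $L^{\oplus n}$ has odd rank $n$ and the same orientation character as $M$. So its Euler class lies in the twisted cohomology group $H^n(M;\mathbb Z_L)\cong\mathbb Z$. The Euler class of a bundle of odd rank is annihilated by $2$, so this class is zero. It is the only obstruction to a nowhere vanishing section. Hence $L$ has $n$ sections without a common zero. They define a map $M\to\mathbb{RP}^{n-1}=\mathbb{RP}^{2m}$ which induces $L$. $\square$

## 5. Spectral asymmetry on non-orientable manifolds. Lower bounds

Every closed one-manifold is orientable, so we assume $m\ge1$.

**Proposition 5.1.** *Let $D$ be an invertible self-adjoint elliptic differential operator of order one on a closed connected even-dimensional manifold $Y$. Then*
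$$\eta_D(0)\in\nu(Y\times S^1)^{-1}\mathbb Z .$$

**Lemma 5.1.** *On $\mathbb{RP}^{2m}$ there is such an operator $D$ with $\eta_D(0)=2^{-m}$.*

**Proposition 5.2.** *On every non-orientable $M$ there is a projector $P$ with $\tau(P)\in\frac12+\mathbb Z$.*

**Remark 5.1.** Lemma 5.1 is due to Gilkey [G1]. The use of $\mathbb{RP}^{2m}\times S^1$ for even order examples goes back to [SS2], and for $m\ge2$ we claim no novelty for the lower bound on this particular manifold. Direct proofs are included because Proposition 5.2 needs the exact denominator for all $m\ge1$.

**Proof of Proposition 5.1.** Let $t\in\mathbb R/2\pi\mathbb Z$ be the coordinate on $S^1$. For real $a$ the operator $T_a=D+\partial_t+ia$ is elliptic and invertible, and $T_1=e^{-it}T_0e^{it}$. So $T_1^2$ and $T_0^2$ are conjugate in $G(E)$, and $\operatorname{Det}$ takes the same value on them. By Theorem 3.2(b),
$$\Lambda(T_\bullet^2)=2i\int_0^1\tau(T_a^{-1})\,da\in2\pi i\nu^{-1}\mathbb Z.\tag{5.1}$$

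We compute $\tau(T_a^{-1})$ by (T1), with $C_a=T_a^*T_a$. The eigenvalues of $T_a$ are $\lambda+i(l+a)$, where $\lambda\in\operatorname{Spec}D$ and $l\in\mathbb Z$. The sum over $l$ and the integral over $a$ combine into an integral over $\mathbb R$. For large $\operatorname{Re}s$ we get
$$\int_0^1\mathrm{Tr}(T_a^{-1}C_a^{-s})\,da=\sum_\lambda\int_{\mathbb R}\frac{(\lambda-iv)\,dv}{(\lambda^2+v^2)^{s+1}}=\frac{\sqrt\pi\,\Gamma(s+\frac12)}{\Gamma(s+1)}\,\eta_D(2s).$$
At $s=0$ this equals $\pi\eta_D(0)$. So the left side of (5.1) is $2\pi i\eta_D(0)$. $\square$

**Remark 5.2.** The same computation, with $Y$ a point and $D=1$, gives $\exp\Lambda(T_\bullet)=-1$, although $T_0$ and $T_1$ are conjugate. Hence, already on the circle, a homomorphism with property (b) cannot be extended to odd orders. This is the familiar sign anomaly of first order operators.

**Proof of Lemma 5.1.** Let $\gamma_1,\dots,\gamma_n$ be anticommuting Hermitian involutions of $\mathbb C^{2^m}$. On $\mathbb R^n$ put $\hat x=\sum x_i\gamma_i$ and $\hat\partial=\sum\gamma_i\partial_i$. The operator
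$$D=m-\sum_{i<j}\gamma_i\gamma_j(x_i\partial_j-x_j\partial_i)=m+\sum_ix_i\partial_i-\hat x\hat\partial$$
acts on $\mathbb C^{2^m}$-valued functions on $S^{2m}$. It is self-adjoint and elliptic, and it commutes with $x\mapsto-x$.

Let $\mathcal P_l$ be the space of homogeneous vector-valued polynomials of degree $l$, and let $\mathcal M_l\subset\mathcal P_l$ be the kernel of $\hat\partial$. The operators $\hat x$ and $\hat\partial$ are adjoint for the Fischer scalar product, so $\mathcal P_l=\mathcal M_l\oplus\hat x\mathcal P_{l-1}$. Hence
$$\dim\mathcal M_l=2^m\binom{l+2m-1}{l},$$
and the spaces $\mathcal M_l$, $\hat x\mathcal M_l$ span a dense subspace of $L_2(S^{2m})\otimes\mathbb C^{2^m}$.

The identity $\hat\partial\hat x+\hat x\hat\partial=n+2\sum x_i\partial_i$ shows that $D=l+m$ on $\mathcal M_l$ and $D=-(l+m)$ on $\hat x\mathcal M_l$. Restrict $D$ to even functions, that is, to $\mathbb{RP}^{2m}$. Its eigenvalues are then $(-1)^l(l+m)$, with multiplicities $\dim\mathcal M_l$. Therefore
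$$\eta_D(s)=\frac{2^m}{\Gamma(s)}\int_0^\infty v^{s-1}\frac{e^{-mv}}{(1+e^{-v})^{2m}}\,dv,$$
and $\eta_D(0)=2^m\cdot2^{-2m}=2^{-m}$. $\square$

Together with Section 4, this proves that $\nu(\mathbb{RP}^{2m}\times S^1)=2^m$.

**Proof of Proposition 5.2.** 1. Let $\ell\subset\pi^*T^*M$ be the tautological line bundle over $X$. We claim that, on any $M$, the homomorphism $d$ vanishes on $\ell\otimes\pi^*E$ for every complex bundle $E$.

Let $\nabla$ be a connection on $E$, and let $\Pi$ be the orthogonal projector onto $\operatorname{Ker}\nabla$. Then $\nabla(\nabla^*\nabla+\Pi)^{-1}\nabla^*$ is a projector whose principal symbol has range $\ell\otimes\pi^*E$. By (T2) its trace is $\tau(\mathrm{Id}-\Pi)$, which is an integer.

2. Let $M_0=R\times S^1$ with $R=\mathbb{RP}^{2m}$, and let $L$ be the tautological line bundle over $R$. We have
$$T^*M_0\cong TR\oplus\mathbb R\cong L\otimes\mathbb R^n .$$
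So the projectivized cotangent bundle is $X_0=R\times S^1\times R'$, where $R'$ is a second copy of $\mathbb{RP}^{2m}$. The tautological bundle of $R'$ pulls back to $\ell\otimes L$. Writing $S^1=\mathrm{pt}\cup\mathbb R$, we get
$$K^0(X_0)=K^0(R\times R')\oplus J,\qquad J=K^0(R\times\mathbb R\times R').$$

Recall that $K^1(\mathbb{RP}^{2j})=0$, and that $K^0(\mathbb{RP}^{2j})=\mathbb Z\oplus\mathbb Z/2^j$ is spanned by the trivial and the complexified tautological line bundles. By the Künneth theorem [A1], $K^0(R\times R')$ is spanned by the complexifications of $1$, $L$, $\ell$ and $\ell\otimes L$. The same theorem gives
$$K^0(\mathbb{RP}^{2m-2}\times\mathbb R\times R')\cong\operatorname{Tor}(\mathbb Z/2^{m-1},\mathbb Z/2^m).\tag{5.2}$$

By (T3) and step 1, $d$ vanishes on $K^0(R\times R')$. Since $\nu(M_0)=2^m$, there is $h\in J$ with $d(h)=2^{-m}$. Put $x=2^{m-1}h$, so that $d(x)=1/2$. The group (5.2) is annihilated by $2^{m-1}$, so $x$ restricts to zero in it. Hence $x$ comes from a compactly supported class on $\pi^{-1}(U)$, where
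$$U=(\mathbb{RP}^{2m}\setminus\mathbb{RP}^{2m-2})\times\mathbb R\subset M_0 .$$

3. Write $x=[p]-[p_0]$. Here $p_0$ is a constant idempotent matrix, and $p$ is a smooth idempotent matrix function on $X_0$ which equals $p_0$ outside a compact subset of $\pi^{-1}(U)$. Choose an odd class operator $S_0$ of order zero with principal symbol $p-p_0$, whose Schwartz kernel is supported in $\Omega\times\Omega$ for a compact set $\Omega\subset U$.

The operator $p_0+S_0$ is idempotent modulo compact operators. So its spectrum can accumulate only at $0$ and $1$. Let $P_0$ be its Riesz projector for a small circle around $1$ which avoids the spectrum. Then $P_0$ is a projector with principal symbol $p$.

Both $p_0+S_0$ and $p_0$ preserve the decomposition $L_2(\Omega)\oplus L_2(M_0\setminus\Omega)$, and they agree on the second summand. Hence the kernel of $S=P_0-p_0$ is also supported in $\Omega\times\Omega$. We have
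$$p_0S+Sp_0+S^2=S,\qquad\tau(S)=\tau(P_0)\in\tfrac12+\mathbb Z.\tag{5.3}$$

4. Linear projection onto a complementary projective line identifies $\mathbb{RP}^{2m}\setminus\mathbb{RP}^{2m-2}$ with the sum of $2m-1$ Möbius bundles over $\mathbb{RP}^1$. So $U$ is the total space of the non-orientable bundle of rank $2m$ over a circle. This bundle is unique up to isomorphism.

A non-orientable $M$ of dimension at least three contains an embedded orientation-reversing circle. A tubular neighborhood of this circle is therefore diffeomorphic to $U$. Use this diffeomorphism to regard $S$ as an operator on $M$. By (5.3), $P=p_0+S$ is a projector on $M$. By (T3), $\tau(S)$ is the same on $M$ as on $M_0$. Thus $\tau(P)\in\frac12+\mathbb Z$. $\square$

**End of the proof of Theorem 2.1.** Part 2 was proved in Section 4. Part 1 follows from Section 4 and Proposition 5.2.

In part 3 the values $1$ and $2^m$ have been obtained. For $1\le j<m$ let $Y=\mathbb{RP}^{2j}\times S^{2m-2j}$. By part 2 with $r=2j$, the number $\nu(Y\times S^1)$ divides $2^j$.

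Let $D_1$ be the operator of Lemma 5.1 on $\mathbb{RP}^{2j}$. Let $D_2$ be a twisted Dirac operator on $S^{2m-2j}$, with grading $\gamma$, whose chiral index is $1$. Put
$$D=D_1\otimes\gamma+1\otimes D_2 .$$
This operator is elliptic and invertible, since $D^2=D_1^2\otimes1+1\otimes D_2^2$. The nonzero eigenvalues of $D_2$ contribute pairs of opposite eigenvalues of $D$. On $L_2\otimes\operatorname{Ker}D_2$ the operator $D$ equals $D_1\otimes\gamma$. So $\eta_D(0)=\eta_{D_1}(0)=2^{-j}$. Proposition 5.1 now gives $\nu(Y\times S^1)=2^j$. $\square$
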